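\documentclass[11pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm, top=2.5cm]{geometry}
\usepackage{hyperref}

\providecommand{\keywords}[1]{\textbf{\small Key words:} #1}
\providecommand{\AMS}[1]{\textbf{\small AMS subject classifications:} #1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ty}{\tilde y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
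\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\title{Unbounded cyclicity and universality of Hopf bifurcations in systems with piecewise smooth nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how complicated a Hopf bifurcation can be when the nonlinearity is continuous and piecewise polynomial, as for the second order modulus terms $u_i|u_j|$ of drag laws. For polynomial vector fields of given dimension and degree, a fixed number of Lyapunov coefficients suffices and bounds the number of bifurcating limit cycles. For switching hyperplanes in general position, we prove that such a bound persists in dimensions two and three and fails in every higher dimension. With second order modulus terms and one switching hyperplane, the first nonzero Lyapunov coefficient can have arbitrarily large index in dimension six. In dimension $36$ these systems are universal: up to affine rescaling, arcs of their bifurcating branches approximate every $C^1$ graph. We also show that no algorithm decides whether the parameters of a piecewise polynomial family can be chosen to avoid a subcritical bifurcation.
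\end{abstract}

\keywords{{\small degenerate Andronov-Hopf bifurcation, nonsmooth systems, Lyapunov coefficients, Bautin ideal, cyclicity}}

\medskip
\AMS{{\small 34C23, 34C07, 37G15, 34A36}}

\section{Introduction}\label{s:intro}

Lyapunov coefficients are the basic invariants of an Andronov-Hopf bifurcation. Let $\mu$ be the real part of the critical eigenvalues and $r$ the amplitude of the bifurcating periodic orbit. Up to sign and normalization, they are the coefficients in the expansion of the branch,
\begin{equation}\label{e:branch}
\mu=L_1r+L_2r^2+L_3r^3+\cdots .
\end{equation}
The first one that does not vanish fixes the direction of branching and the scaling law; for smooth vector fields its index is even, see \cite{Kuznetsov}. Although the list is infinite, only a finite part of it is ever needed. By an argument that goes back to Bautin \cite{Bautin}, for polynomial vector fields of given dimension and degree there is a number $K$ such that $L_1,\dots,L_K$ generate all other coefficients, and at most $K$ limit cycles bifurcate from one equilibrium. This finiteness is the local form of Hilbert's sixteenth problem. It is the reason why one can hope to classify the degenerate Hopf bifurcations of a model.

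Models with hydrodynamic drag contain second order modulus terms $u_i|u_j|$, cf.\ \cite{Fossen}, and lie outside the smooth theory. Steinherr Zazo and Rademacher \cite{SZR} studied Hopf bifurcations for
\begin{equation}\label{e:intro}
\dot\uu=A(\mu)\uu+G(\uu),\qquad \uu\in\R^n,
\end{equation}
where $G(\uu)=\calO(|\uu|^2)$ is Lipschitz continuous and piecewise smooth. They showed that a unique branch bifurcates, computed $L_1$ in every dimension, and treated the first degeneracy $L_1=0$. At these orders the picture resembles the smooth one, with different constants and exponents. In this paper we ask whether the resemblance extends to the theory as a whole: do finitely many coefficients govern all Hopf bifurcations of a given piecewise polynomial model class?

\medskip
The answer depends on the dimension. We outline the results here and give precise statements in the later sections.

Suppose that the switching hyperplanes cut the center eigenspace in distinct lines. In dimensions $n\le3$, Bautin's finiteness holds for every degree and every number of hyperplanes (Theorem~\ref{t:finite}). In dimension four it fails: with one switching hyperplane and degree five, arbitrarily many limit cycles can bifurcate from a single equilibrium (Theorem~\ref{t:four}). Thus four is the exact threshold (Corollary~\ref{c:threshold}). If the hyperplanes may degenerate at the bifurcation point, second order modulus terms already produce arbitrarily many limit cycles in $\R^4$ (Theorem~\ref{t:modulus}).

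In higher dimensions much more is true, even for second order modulus terms and a single switching hyperplane. In $\R^6$ the first nonzero coefficient in \eqref{e:branch} can have arbitrarily large index (Theorem~\ref{t:order}). Our strongest result is that in $\R^{36}$ there is no restriction at all on the shape of the branch. Given any $C^1$ function on an interval, one finds systems in this one finite-dimensional family whose branch contains, arbitrarily close to the bifurcation point, an arc that approximates the graph of this function after an affine rescaling of the axes (Theorem~\ref{t:universal}). In particular, every finite pattern of folds and hysteresis loops occurs.

Finally, we consider the design problem of choosing parameters so that the bifurcation is not subcritical. For polynomial systems of fixed dimension and degree this is decidable. For piecewise polynomial systems it is not (Theorem~\ref{t:undecidable}).

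\medskip
As an illustration, write $z=v+iw$ and $w_\pm=(|w|\pm w)/2$, and consider, for $z,\eta\in\C$ and $\beta,\chi\in\R$,
\begin{equation}\label{e:six}
\begin{aligned}
\dot z&=(\mu+i)z+\delta c\,w_-\eta, &\qquad \dot\beta&=-\beta+vw,\\
\dot\eta&=(-1+i\nu)\eta+w_+\chi, & \dot\chi&=(-1+\beta)\chi+w_-^2 .
\end{aligned}
\end{equation}
All transverse eigenvalues have real part $-1$, and all nonlinear terms are of second order. Nevertheless, for $\nu=2N+1$, suitable $c\in\C$ and small $\delta\neq0$, the amplitude of the bifurcating orbits scales as $|\mu|^{1/(2N+3)}$. So tuning a single frequency makes any prescribed number of Lyapunov coefficients vanish.

The mechanism is as follows. A damped linear oscillator responds to every harmonic of a periodic input, so in a smooth system low order terms always pass through it. A switch can restrict the input to a finite time window. If the input is also weighted by a decaying transient that matches the damping, then the oscillator stores exact Fourier coefficients at the end of the window, and its frequency selects which ones. The $N$th harmonic of a small signal is of order at least $N$ in the amplitude. One continuous parameter therefore gives access to arbitrarily high orders of the Taylor expansion.

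\medskip
We next place these results in the literature. Bautin's method is presented in \cite{Roussarie}, and its use on center manifolds of polynomial systems in \cite{GMS}. For planar switching systems, Lyapunov coefficients and the number of small limit cycles have been studied extensively, e.g., in \cite{CGP,GT,TY,ZGW}; see \cite{AN} for the growth of the total number with the degree. The unbounded numbers of limit cycles in \cite{HP} concern regularizations in which the transition function is allowed to vary. The closest earlier work for our four-dimensional examples is that of Bobie\'nski and \.Zo\l\k{a}dek \cite{BZ}. They use non-real transverse eigenvalues to obtain a polynomial system with infinitely many limit cycles accumulating at a separatrix loop. There the periods are unbounded. At a Hopf point polynomial systems obey a uniform bound, so the phenomena found here are caused by the lack of smoothness. The resonance calculation in \S\ref{s:one} is related to that for instability pockets of Hill's equation \cite{BS}. Universal differential equations originate with Rubel \cite{Rubel}, see also \cite{BP}, and the dense family in our appendix is a variant of the universal formulae of Boshernitzan \cite{Bosh}. Encoding integers by zeros of trigonometric functions, as in \S\ref{s:design}, is an idea familiar from \cite{Richardson}. We know of no earlier result on unbounded cyclicity or universality at a Hopf point within a fixed piecewise polynomial class.

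\medskip
In \S\ref{s:abstract} we fix the setting and construct the bifurcation function. The finiteness theorem is proved in \S\ref{s:finite}, and the four-dimensional examples are given in \S\ref{s:four}. In \S\ref{s:general} we pass to higher dimensions and prove universality, and \S\ref{s:design} treats the design problem.

\section{Abstract viewpoint}\label{s:abstract}

For integers $n,d\ge2$ and $m\ge0$, let $\calP(n,d,m)$ be the space of systems
\begin{equation}\label{e:class}
\dot\uu=A\uu+G(\uu),\qquad G(\uu)=P\big(\uu,|\ell_1\uu|,\dots,|\ell_m\uu|\big),\qquad \uu\in\R^n .
\end{equation}
Here $A$ is a real matrix, the $\ell_j$ are linear forms, and $P$ is a polynomial map all of whose terms have degree between $2$ and $d$. We identify a system with the vector $p$ of coefficients of $A$, $P$ and the $\ell_j$. The Lipschitz constant of $G$ on a ball of radius $\rho$ about the origin is $\calO(\rho)$. Following \cite{SZR}, a \emph{second order modulus term} is the product of a linear form with a function $a\,\ell\uu+b\,|\ell\uu|$. Ordinary quadratic monomials are the case $b=0$.

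\begin{hypothesis}\label{h:hopf}
The matrix $A$ has a simple pair of eigenvalues $\pm i\omega$, $\omega>0$, with real eigenspace $E^{\rm c}$, and no other eigenvalue on the imaginary axis.
\end{hypothesis}

\begin{hypothesis}\label{h:trans}
The restrictions of $\ell_1,\dots,\ell_m$ to $E^{\rm c}$ are nonzero and pairwise nonproportional.
\end{hypothesis}

We call $p_*$ a \emph{Hopf point} if it satisfies Hypothesis~\ref{h:hopf}, and a \emph{transversal} Hopf point if it also satisfies the generic Hypothesis~\ref{h:trans}. A limit cycle is a periodic orbit that is isolated among periodic orbits. The \emph{cyclicity} of $p_*$ is the supremum of all $k$ for which there are systems $p_j\to p_*$ in $\calP(n,d,m)$, each with $k$ limit cycles, all of which shrink to the origin as $j\to\infty$.

Near a Hopf point, a linear change of coordinates and a rescaling of time, both continuous in $p$, preserve the class and give
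\begin{equation}\label{e:normal}
\dot z=(\mu+i)z+F(z,y),\qquad \dot y=By+H(z,y),
\end{equation}
where $z=v+iw\in\C$, $y\in\R^{n-2}$, $G=(F,H)$, and $B$ is hyperbolic. We write $q$ for all parameters other than $\mu$, so that the Hopf point is $(\mu,q)=(0,q_*)$. Let $S_0=\{w=0,\ v>0\}$.

The first part of the next statement is a version with parameters of the bifurcation theorem in \cite[\S2]{SZR}, which relies on the invariant manifolds of \cite{AW}. We include a proof because its details are used later.

\begin{proposition}\label{p:branch}
There are a ball $V$ about the origin, a number $r_*>0$, and a continuous function $M(r,q)$, Lipschitz in $r\in[0,r_*]$ and with $M(0,q)=0$, such that the following holds for $(\mu,q)$ near $(0,q_*)$.
\begin{enumerate}
\item[(i)] Every periodic orbit in $V$ meets $S_0$ exactly once. For $0<r\le r_*$ there is one that meets $S_0$ at $z=r$ if and only if $\mu=M(r,q)$. This orbit is unique, has size $\calO(r)$, and depends continuously on $(r,q)$.
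\item[(ii)] Suppose that $\{w=0\}$ and the switching hyperplanes different from it cut $E^{\rm c}$ in distinct lines. If $\{w=0\}$ is a switching hyperplane, keep it fixed. Then $M$ is analytic in $(r,q)$, including at $r=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z=\rho e^{i\ph}$ and $y=\rho\ty$. For $|\ty|\le1$, both $F/z$ and $H/\rho$ equal $\rho$ times a Lipschitz function of $(\rho,\ty,\ph)$. For small $\rho$ we can use $\ph$ as time:
\begin{equation}\label{e:polar}
\frac{\mathrm{d}\log\rho}{\mathrm{d}\ph}=\frac{\mu+\re(F/z)}{1+\im(F/z)},\qquad
\frac{\mathrm{d}\ty}{\mathrm{d}\ph}=\frac{\big(B-\mu-\re(F/z)\big)\ty+H/\rho}{1+\im(F/z)} .
\end{equation}
The solution starting at $(r,\ty_0)$ closes after one turn if and only if
\begin{equation}\label{e:closing}
2\pi\mu+R_1=0,\qquad \big(e^{2\pi(B-\mu)}-\mathrm{Id}\big)\ty_0+R_2=0 .
\end{equation}
The remainders $R_1,R_2$ are $\calO(r)$, Lipschitz in $r$, and have Lipschitz constant $\calO(r)$ in $(\mu,\ty_0)$. Since $e^{2\pi B}-\mathrm{Id}$ is invertible, the uniform contraction principle gives a unique small solution $(\mu,\ty_0)=\calO(r)$, which is Lipschitz in $r$ and continuous in $q$. Its first component defines $M$. We also note that a small pair $(\mu,\ty_0)$ which satisfies \eqref{e:closing} up to an error $e$ lies within $\calO(|e|)$ of this solution.

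To see that there are no other small periodic orbits, let $\uu^1,\uu^2$ be periodic or zero solutions in a ball $V$ on which $G$ has Lipschitz constant $L$. Fix $\gamma>0$ smaller than the distance of the spectrum of $B$ from the imaginary axis, let $|\mu|<\gamma/2$, and set $\|\uu\|=\sup_t e^{-\gamma|t|}|\uu(t)|$. Variation of constants gives
\[
\|y^1-y^2\|\le CL\|\uu^1-\uu^2\|,\qquad \|z^1-z^2\|\le|z^1(0)-z^2(0)|+CL\|\uu^1-\uu^2\| .
\]
For small $V$ it follows that $|y^1(0)-y^2(0)|\le C'L\,|z^1(0)-z^2(0)|$. Taking $\uu^2=0$ shows that $\ty$ is small and $\dot\ph>0$ on every periodic orbit in $V$. Taking for $\uu^2$ a time translate of $\uu^1$ shows that its projection to the $z$-plane is a simple closed curve. It therefore closes after one turn, which proves (i).

In case (ii), the hyperplanes cut $E^{\rm c}$ in rays with angles $0=\alpha_0<\dots<\alpha_J=2\pi$. Near the $j$th ray, the corresponding hyperplane $S_j$ has an equation $\im(e^{-i\alpha_j}z)=b_jy$, with $b_0=b_J=0$. We parameterize it by
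\[
(z,y)=\rho\,\big(e^{i\alpha_j}(1+i\,b_j\ty),\ \ty\big),\qquad\rho>0 .
\]
Between $S_j$ and $S_{j+1}$ the vector field is polynomial, and its flow $\phi_t$ fixes the origin. Hence $\rho^{-1}\phi_t(z,y)$ is analytic in $(\rho,\ty,\mu,t,q)$, also at $\rho=0$. Put $t=\alpha_{j+1}-\alpha_j+\tau$. The condition $\rho^{-1}\phi_t(z,y)\in S_{j+1}$ is an analytic equation that reduces to $\sin\tau=0$ at $(\rho,\ty,\mu)=0$. Thus $\tau$ is analytic, and so are the new value of $\ty$ and the ratio of the new to the old value of $\rho$. Composing these transit maps turns the closing conditions into analytic equations. Their Jacobian with respect to $(\mu,\ty_0)$ at the origin is $\mathrm{diag}(2\pi,e^{2\pi B}-\mathrm{Id})$, so the analytic implicit function theorem applies.
\end{proof}

In case (ii) we define the Lyapunov coefficients by $M(r,q)=\sum_{k\ge1}L_k(q)r^k$. A different choice of section replaces $r$ by $r+\calO(r^2)$ and does not affect the first nonzero coefficient. In the planar setting of \cite{SZR} with $\omega=1$, one has $L_1=-\frac{2}{3\pi}\sigma_\#$. The branch is \emph{vertical} if $M(\cdot,q)\equiv0$. For stable $B$ it is \emph{subcritical} if $M(r,q)<0$ for all small $r>0$.

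In most of our examples the transverse variables act only weakly on $z$, which allows us to compute $M$ to leading order.

\begin{lemma}\label{l:weak}
Let $F=\delta F_1$, where $F_1$, $B$ and $H$ do not depend on $\delta$. Let $y_r$ be the small $2\pi$-periodic solution of $y'=By+H(re^{i\ph},y)$, and set
\begin{equation}\label{e:I}
I(r)=\int_0^{2\pi}\re\frac{F_1\big(re^{i\ph},y_r(\ph)\big)}{re^{i\ph}}\D\ph .
\end{equation}
Then $-2\pi M(r)/\delta\to I(r)$ as $\delta\to0$. In case (ii) we have $-2\pi M=\delta I+\calO(\delta^2)$ with analytic remainder. If $I$ has alternating signs at $0<r_0<\dots<r_k<r_*$, then for every small $\delta\ne0$ there are arbitrarily small $\mu$ for which \eqref{e:normal} has $k$ limit cycles with $r\in(r_0,r_k)$.
\end{lemma}

\begin{proof}
Integrating $\frac{\mathrm d}{\mathrm dt}\log|z|$ over one period $T$ gives $MT+\delta\int_0^T\re(F_1/z)\D t=0$. For $\delta=0$ the orbit is $(re^{it},y_r(t))$, so the limit follows by continuity. If $I$ alternates in sign, then so does $M$ for small $\delta\neq0$, and for small $\mu$ the equation $M(r)=\mu$ has a solution in each $(r_{j-1},r_j)$. Almost every level set of a Lipschitz function on a compact interval is finite. For such a level $\mu$, these periodic orbits are isolated by Proposition~\ref{p:branch}.
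\end{proof}

\section{Planar, 3D and smooth systems}\label{s:finite}

We begin with the cases in which a finite classification is possible.

\begin{theorem}\label{t:finite}
Suppose that $n\le3$ or $m=0$. Then there is $K=K(n,d,m)$ such that every transversal Hopf point in $\calP(n,d,m)$ has cyclicity at most $K$. Moreover, its branch is vertical whenever $L_1=\dots=L_K=0$.
\end{theorem}

\begin{remark}
For $m=0$ this is the classical argument of Bautin, cf.\ \cite{Roussarie,GMS}, which we include for comparison. The point of the theorem is that $K$ does not depend on $p_*$. The last step of the proof, applied in the ring of analytic germs at $q_*$, shows that each individual transversal Hopf point has finite cyclicity in any dimension.
\end{remark}

\begin{proof} (Theorem~\ref{t:finite})
We first show that all $L_k$ belong to one Noetherian ring $\calR$ of complex-valued analytic functions on the whole parameter domain $\Omega$.

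\emph{The case $n=3$.} This includes $n=2$, by appending the equation $\dot y=-y$. Here $B=\lambda\in\R\setminus\{0\}$. After rotating $z$, relabeling the $\ell_j$ and absorbing constant factors in $P$, we may assume
\[
\ell_j=\im(e^{-i\alpha_j}z)-b_jy,\qquad 0<\alpha_1<\dots<\alpha_m<\pi .
\]
Let $\Omega$ be the open set of all such $q=(\lambda,P,\alpha,b)$. Take the $\C$-algebra of functions on $\Omega$ generated by the coordinates of $q$ and by $e^{\pm i\alpha_j}$, $e^{\pm\lambda\alpha_j}$, $e^{\pm\lambda\pi}$, and invert all its elements that have no zero in $\Omega$. The resulting ring $\calR$ is a localization of a finitely generated algebra and hence Noetherian. Because $\lambda$ is real and nonzero,
\begin{equation}\label{e:units}
e^{2\pi\lambda}-1\quad\text{and}\quad k\lambda+il,\ \ (k,l)\in\mathbb Z^2\setminus\{0\},\quad\text{are units of }\calR .
\end{equation}
Consequently the ring $\mathcal E=\calR[t,e^{\pm it},e^{\pm\lambda t}]$ is closed under $\int_0^t$.

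In each sector the vector field is polynomial with coefficients in $\calR$. By variation of constants and induction on the order, the Taylor coefficients of its flow with respect to $(z,\bar z,y,\mu)$ lie in $\mathcal E$. Let $\Delta$ be the angle between two consecutive rays in the proof of Proposition~\ref{p:branch}(ii). Substituting $t=\Delta+\tau$ turns an element of $\mathcal E$ into a power series in $\tau$ with coefficients in $\calR$. The remaining steps of that proof are compositions, divisions by series with constant term $1$, and applications of the implicit function theorem with Jacobian determinant $1$ or $2\pi(e^{2\pi\lambda}-1)$. All of these preserve power series over $\calR$. Hence $L_k\in\calR$.

\emph{The case $m=0$.} Let $\Omega$ be the set of $(B,P)$ with $B$ hyperbolic, and let $\calR$ be the ring of quotients of polynomials whose denominator has no zero in $\Omega$. It is Noetherian and contains the entries of $(il-B)^{-1}$ for all $l\in\mathbb Z$. Expand the periodic solution of \eqref{e:polar} as $\log(\rho/r)=\sum_{k\ge1}a_k(\ph)r^k$ and $\ty=\sum_{k\ge1}\ty_k(\ph)r^k$, with $a_k(0)=0$. At order $r^k$ we obtain
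\[
a_k'=L_k+T_k,\qquad \ty_k'-B\ty_k=\widetilde T_k,
\]
where $T_k,\widetilde T_k$ are determined by lower orders. By induction they are trigonometric polynomials over $\calR$: periodicity forces $-L_k$ to be the mean of $T_k$, and $a_k,\ty_k$ are found mode by mode. Hence $L_k\in\calR$.

\emph{Conclusion.} In both cases, choose $K$ such that $L_1,\dots,L_K$ generate the ideal of all $L_k$ in $\calR$. This gives the claim on vertical branches. Now fix $q_*\in\Omega$, and let $\mathfrak a$ be the ideal generated by $L_1,\dots,L_K$ in the local ring of real analytic germs at $(r,q)=(0,q_*)$. Taking real parts shows $L_k\in\mathfrak a$ for all $k$. So the germ $\sum_{k>K}L_kr^{k-K-1}$ lies in $\mathfrak a+(r^j)$ for every $j$, and by Krull's intersection theorem it lies in $\mathfrak a$. Therefore
\[
M(r,q)-\mu=-\mu+\sum_{k=1}^KL_k(q)\,r^k\big(1+rh_k(r,q)\big)
\]
with analytic $h_k$. All initial Wronskians in $r$ of the functions $1$, $r(1+rh_1),\dots,r^K(1+rh_K)$ are nonzero near $(0,q_*)$. These functions thus form a Chebyshev system on a fixed small interval, and $M(\cdot,q)-\mu$ either vanishes identically or has at most $K$ zeros there. Proposition~\ref{p:branch} gives the bound on the cyclicity.
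\end{proof}

\section{4D systems}\label{s:four}

Property \eqref{e:units} is lost once $B$ has a non-real eigenvalue $\lambda$, because $\lambda-\bar\lambda$ can be an integer multiple of $i$. We now show that the conclusion is lost as well. We repeatedly use that, for $\re\lambda<0$,
\begin{equation}\label{e:ints}
\int_0^\pi e^{\lambda t}\sin t\D t=\frac{1+e^{\lambda\pi}}{1+\lambda^2}\neq0,\qquad
\int_0^\pi e^{\lambda t}\sin^2t\D t=\frac{2(e^{\lambda\pi}-1)}{\lambda(\lambda^2+4)}\neq0 .
\end{equation}
We also use that a $\pi$-periodic function $\sum_kE_ke^{2ik\ph}$ satisfies
\begin{equation}\label{e:window}
\int_0^\pi\sin\ph\;e^{-i(2N+1)\ph}\sum_kE_ke^{2ik\ph}\D\ph=\frac{\pi}{2i}\,(E_N-E_{N+1}) .
\end{equation}

\subsection{One switching surface}\label{s:one}

\begin{theorem}\label{t:four}
For every $k\in\N$ and $a>0$ there is a transversal Hopf point in $\calP(4,5,1)$ of cyclicity at least $k$, with $\omega=1$ and transverse eigenvalues of real part $-a$.
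\end{theorem}

Since $a$ is arbitrary, the effect does not rely on weak hyperbolicity. Appending equations $\dot y_j=-y_j$ and unused switching hyperplanes, and using Theorem~\ref{t:finite}, we obtain the exact threshold.

\begin{corollary}\label{c:threshold}
Let $d\ge5$ and $m\ge1$. The cyclicity of transversal Hopf points in $\calP(n,d,m)$ is bounded if and only if $n\le3$.
\end{corollary}

\begin{proof} (Theorem~\ref{t:four})
Let $N=2k$ and $\lambda=-a+i(N+\frac12)$. For $z,\zeta\in\C$ consider
\begin{equation}\label{e:four}
\begin{aligned}
\dot z&=(\mu+i)z+\delta\,z\,w_-\big(\re(c\zeta)-\gamma w^2\big),\\
\dot\zeta&=(\lambda+i\beta)\zeta+\kappa\,w_+\bar\zeta+w_-^2,\qquad \beta=2w_+\big(v|z|^2+\eps\im z^3\big).
\end{aligned}
\end{equation}
The constants $c\in\C$ and $\gamma\in\R$ will depend only on $\lambda$. The Hopf point is $\mu=\eps=\kappa=\delta=0$. We compute $I(r)$ from \eqref{e:I} to first order in $\kappa$.

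Let $z=re^{i\ph}$. For $0\le\ph\le\pi$ we have $\beta=r^4\big(\sin2\ph+\eps(\cos2\ph-\cos4\ph)\big)$. The primitive $\Phi$ of this expression with $\Phi(0)=0$ is $\pi$-periodic, and we write $e^{-2i\Phi}=\sum_jE_je^{2ij\ph}$. The function $\hat\zeta=e^{-\lambda\ph-i\Phi}\zeta$ satisfies
\[
\hat\zeta'=\kappa r\sin\ph\;e^{-i(2N+1)\ph-2i\Phi}\;\overline{\hat\zeta}.
\]
By \eqref{e:window},
\begin{equation}\label{e:upper}
\zeta(\pi)=e^{\lambda\pi}\Big(\zeta(0)+\frac{\pi\kappa r}{2i}(E_N-E_{N+1})\,\overline{\zeta(0)}\Big)+\calO(\kappa^2).
\end{equation}
On the second half of the period,
\begin{equation}\label{e:lower}
\zeta(\pi+t)=e^{\lambda t}\zeta(\pi)+r^2\Lambda(t),\qquad \Lambda(t)=\int_0^te^{\lambda(t-s)}\sin^2s\D s,\qquad 0\le t\le\pi,
\end{equation}
and $\Lambda(\pi)\ne0$ by \eqref{e:ints}. Put $c_0=\Lambda(\pi)/(1-e^{2\pi\lambda})$. Equations \eqref{e:upper} and \eqref{e:lower} show that the periodic solution has
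\[
\zeta(\pi)=e^{\lambda\pi}c_0r^2+\kappa r^3\,\frac{\pi e^{\lambda\pi}\bar c_0}{2i(1-e^{2\pi\lambda})}\,(E_N-E_{N+1})+\calO(\kappa^2).
\]
Inserting this and \eqref{e:lower} into $I(r)=\int_0^\pi r\sin t\,\big(\re(c\,\zeta(\pi+t))-\gamma r^2\sin^2t\big)\D t$ gives
\[
I(r)=r^3\Big(\re(cc_1)-\frac43\gamma\Big)+\kappa r^4\re\big(cc_2(E_N-E_{N+1})\big)+\calO(\kappa^2).
\]
Here $c_1,c_2$ depend only on $\lambda$, and $c_2\ne0$ by \eqref{e:ints}. Choosing $c=i^{-N}/c_2$ and $\gamma=\frac34\re(cc_1)$, we arrive at
\begin{equation}\label{e:Ifour}
I(r)=\kappa r^4\re\big(i^{-N}(E_N-E_{N+1})\big)+\calO(\kappa^2).
\end{equation}

It remains to find sign changes of the leading term. With $\xi=e^{2i\ph}$,
\[
-2i\Phi=r^4\Big(-i+\frac i2(\xi+\xi^{-1})-\frac\eps2(\xi-\xi^{-1})+\frac\eps4(\xi^2-\xi^{-2})\Big),
\]
so the Laurent series $\sum_jE_j\xi^j$ converges for all $\xi\ne0$. Fix $x>0$ and substitute $r^4=4\eps x^2$ and $\xi=s/(i\eps x)$. As $\eps\searrow0$, the right-hand side tends to $2xs-s^2$ uniformly on $|s|=1$. The exponential of this limit is the generating function $\sum_jH_j(x)s^j/j!$ of the Hermite polynomials. Cauchy's formula therefore gives $(i\eps x)^{-j}E_j\to H_j(x)/j!$ for $j\geq0$, and hence
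\[
\re\big(i^{-N}(E_N-E_{N+1})\big)=(\eps x)^N\Big(\frac{H_N(x)}{N!}+o(1)\Big).
\]
The polynomial $H_N$ has $k$ simple positive zeros. Choose $0<x_0<\dots<x_k$ at which its signs alternate. Take first $\eps>0$ small and then $\kappa>0$ small. By \eqref{e:Ifour}, $I$ alternates in sign at the points $r_j=(4\eps x_j^2)^{1/4}$. Lemma~\ref{l:weak} yields $k$ limit cycles for arbitrarily small $\delta$ and $\mu$, and these shrink to the origin as $\eps\to0$.
\end{proof}

\subsection{Second order modulus terms}\label{s:modulus}

If a switching hyperplane contains $E^{\rm c}$ at the Hopf point, a different mechanism is available, and it needs only terms of second order.

\begin{theorem}\label{t:modulus}
For every $k\in\N$ there is a Hopf point in $\calP(4,2,3)$ of cyclicity at least $k$. The limit cycles occur in systems with stable transverse eigenvalues whose nonlinearity consists of second order modulus terms.
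\end{theorem}

\begin{proof}
Let $\nu=2k+1$ and $\lambda=-a+i\nu$, where $a$ will be large. With $\Lambda$ as in \eqref{e:lower}, put $c=(1-e^{2\pi\lambda})/\Lambda(\pi)$ and consider
\begin{equation}\label{e:modulus}
\begin{aligned}
\dot z&=(\mu+i)z+i\delta\Big(w\,|\re\zeta+\eps w|-w\,|\re\zeta-\eps w|-2\eps w_-^2\Big),\\
\dot\zeta&=\lambda\zeta+c\,w_-^2 ,
\end{aligned}
\end{equation}
near $\mu=\eps=\delta=0$. For $z=re^{i\ph}$ the periodic solution is $\zeta=r^2\zeta_1(\ph)$, where
\[
\zeta_1(t)=e^{\lambda t},\qquad \zeta_1(\pi+t)=e^{\lambda(\pi+t)}+c\Lambda(t),\qquad 0\le t\le\pi .
\]
As $a\to\infty$, we have $c\sim a^3/2$ by \eqref{e:ints}, and $\Lambda(t)\sim a^{-1}\sin^2t$ for fixed $t\in(0,\pi)$. Thus $\re\zeta_1\to+\infty$ pointwise on $(\pi,2\pi)$.

For real $x,y$ we have $|x+y|-|x-y|=2\sgn(xy)\min(|x|,|y|)$. For $\eps>0$ and $r=\eps e^{a\tau}$ this gives
\[
\frac{I(r)}{2\eps r}=\frac43+\int_0^{2\pi}\sin^2\ph\;\sgn(\sin\ph\,\re\zeta_1)\,\min\big(e^{a\tau}|\re\zeta_1|,\,|\sin\ph|\big)\D\ph ,
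\]
and the right-hand side does not depend on $\eps$. Fix $\tau\in(0,\pi)$ and let $a\to\infty$. By dominated convergence, the integral over $(\pi,2\pi)$ tends to $-\frac43$. On $(0,\pi)$ we have $e^{a\tau}|\re\zeta_1|=e^{a(\tau-\ph)}|\cos\nu\ph|$. Therefore
\[
\frac{I(r)}{2\eps r}\longrightarrow\Psi(\tau):=\int_0^\tau\sin^3\ph\;\sgn(\cos\nu\ph)\D\ph .
\]
Let $\tau_j=(j+\frac12)\pi/\nu$ for $j=0,\dots,k$, so that $\tau_k=\pi/2$. The integrals over $[0,\tau_0]$, $[\tau_0,\tau_1],\dots,[\tau_{k-1},\tau_k]$ alternate in sign and increase strictly in modulus. Hence $\sgn\Psi(\tau_j)=(-1)^j$. We now fix $a$ so large that $I$ has these signs at $r_j=\eps e^{a\tau_j}$, apply Lemma~\ref{l:weak}, and let $\eps\to0$.
\end{proof}

\section{Higher dimensions}\label{s:general}

We return to a single, transversal switching hyperplane, and allow only second order modulus terms. All systems in this section contain the equations
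\begin{equation}\label{e:filter}
\begin{aligned}
\dot z&=(\mu+i)z+\delta c\,w_-\eta,\\
\dot\chi&=(-1+\beta)\chi+w_-^2,\\
\dot\eta&=\lambda\eta+w_+\chi,\qquad \lambda=-1+i(2N+1),
\end{aligned}
\end{equation}
with $\chi\in\R$, $\eta\in\C$ and $N\ge1$. The input $\beta$ is a real linear function of further variables, which are driven by $z$ alone. The next lemma shows that \eqref{e:filter} acts as an exact filter.

\begin{lemma}\label{l:filter}
Suppose that, for $z=re^{i\ph}$, the input $\beta(\ph)$ is small and $\pi$-periodic with mean zero. Put $\Phi(\ph)=\int_0^\ph\beta$ and $e^\Phi=\sum_jE_je^{2ij\ph}$. There are constants $\chi_0>0$ and $C_N\ne0$ such that the periodic solution satisfies $\chi(0)=\chi_0r^2\big(1+\calO(\|\Phi\|_\infty)\big)$ and
\begin{equation}\label{e:Ifilter}
I(r)=r\chi(0)\,\re\big(c\,C_N(E_N-E_{N+1})\big).
\end{equation}
Moreover, $\eta=\calO\big(r^3|E_N-E_{N+1}|\big)$ on $[\pi,2\pi]$.
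\end{lemma}

\begin{proof}
Variation of constants gives
\[
\chi(0)=\frac{r^2}{1-e^{-2\pi}}\int_\pi^{2\pi}e^{\ph-2\pi-\Phi(\ph)}\sin^2\ph\D\ph,
\qquad \chi(\ph)=\chi(0)e^{-\ph+\Phi(\ph)}\quad\text{on }[0,\pi].
\]
In the integral $\int_0^\pi e^{-\lambda\ph}w_+\chi\D\ph$ the two damping factors cancel, so \eqref{e:window} applies. On $[\pi,2\pi]$ we have $\eta=\eta(\pi)e^{\lambda(\ph-\pi)}$. Periodicity then yields
\[
\eta(\pi)=\frac{e^{\lambda\pi}}{1-e^{2\pi\lambda}}\;\frac{\pi}{2i}\;r\chi(0)\,(E_N-E_{N+1}).
\]
Finally, $I(r)=-\re\big(c\,\eta(\pi)\int_0^\pi e^{(\lambda-i)t}\sin t\D t\big)$, and this integral is nonzero by \eqref{e:ints}.
\end{proof}

\subsection{Arbitrarily degenerate bifurcations}

\begin{theorem}\label{t:order}
Let $N\ge1$ and $\nu=2N+1$. There is $c\in\C$ such that, for all small $\delta\neq0$, system \eqref{e:six} in $\calP(6,2,1)$ has
\[
L_1=\dots=L_{2N+2}=0,\qquad \sgn L_{2N+3}=\sgn\delta .
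\]
In particular, no fixed number of Lyapunov coefficients decides the criticality in this class.
\end{theorem}

\begin{proof}
System \eqref{e:six} consists of \eqref{e:filter} and $\dot\beta=-\beta+vw$. For $z=re^{i\ph}$ we have $vw=\frac12r^2\sin2\ph$. Hence $\Phi=2r^2\re\big(\phi_0(e^{2i\ph}-1)\big)$ with a constant $\phi_0\ne0$, and
\[
E_j=\frac{\phi_0^j}{j!}\,r^{2j}+\calO(r^{2j+2}),\qquad j\ge0 .
\]
Choose $c$ such that $cC_N\phi_0^N=-N!$. By Lemma~\ref{l:filter}, $I(r)=-\chi_0r^{2N+3}+\calO(r^{2N+5})$. Lemma~\ref{l:weak} then gives $L_{2N+3}=\delta\chi_0/(2\pi)+\calO(\delta^2)$.

We must show that the lower coefficients vanish exactly, and not only to first order in $\delta$. Consider the periodic orbit of amplitude $r$ for $\delta=0$. By Lemma~\ref{l:filter}, along this orbit $\delta c\,w_-\eta/z=\calO(r^{2N+3})$ pointwise. So it solves \eqref{e:polar}, with $\mu=0$ and the given $\delta$, up to an error $\calO(r^{2N+3})$. By Gronwall's inequality its initial value satisfies \eqref{e:closing} up to an error of the same order. As noted after \eqref{e:closing}, this implies $M(r)=\calO(r^{2N+3})$.
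\end{proof}

\subsection{Universality}

\begin{theorem}\label{t:universal}
Let $g\in C^1[0,1]$ and $\vartheta>0$. There are a transversal Hopf point $(0,q_*)$ in $\calP(36,2,1)$ with stable transverse eigenvalues, and a number $h>0$, with the following property. For all small $\eps>0$ there are parameters $q_\eps$ and numbers $\gamma_\eps>0$ such that $q_\eps\to q_*$ as $\eps\to0$, and the function
\[
s\longmapsto\gamma_\eps\,M\big(\eps(1+hs),q_\eps\big)
\]
is within $\vartheta$ of $g$ in $C^1[0,1]$. All nonlinear terms of these systems are second order modulus terms.
\end{theorem}

The dimension and the degree do not depend on $g$ or $\vartheta$. The proof feeds into \eqref{e:filter} a signal whose $N$th harmonic is a Taylor polynomial of an entire approximation of $g$.

\begin{proof}
\emph{Choice of the system.} By Lemma~\ref{l:dense} in the appendix, there are a polynomial map $Q:\C^6\to\C^6$ of degree at most two, an entire solution $\xi^*$ of
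\begin{equation}\label{e:ode}
\frac{\mathrm d\xi^*}{\mathrm dt}=Q(\xi^*),\qquad\xi^*(0)=0,
\end{equation}
and $f_0\in\R$ such that the real part of $f=f_0+\xi_1^*$ is within $\vartheta/5$ of $g$ in $C^1[0,1]$. Since $f$ is entire, we can fix $N\geq1$ such that its Taylor polynomial $T$ of degree $N-1$ at $0$ is within $\vartheta/5$ of $f$ in $C^1[0,1]$.

We complete \eqref{e:filter} by setting $\beta=\kappa\re b$ and
\begin{gather}
\dot\varrho=-\varrho+|z|^2,\qquad \dot Z=-Z+(1+2i)z^2,\qquad \dot Y=-Y+(1+2i)(\varrho-\eps^2)Z,\label{e:signals}\\[2pt]
\begin{aligned}
\dot\xi&=-a\xi+2iY\big(Q(0)+\psi\big),\\
a\dot\psi&=-\psi+Q(\xi)-Q(0),\\
a\dot b&=-b+X(f_0+\xi_1+b).
\end{aligned}\label{e:generator}
\end{gather}
Here $\varrho\in\R$, $Z,Y,b\in\C$ and $\xi,\psi\in\C^6$, the constant $a$ is positive, and $X$ abbreviates $2h\eps^2Z$. The real dimension is $5+5+26=36$, and all nonlinear terms are of second order. The transverse linear part is block triangular with eigenvalues $-1$, $-a$, $-1/a$, $\lambda$, $\bar\lambda$. The Hopf point is $\mu=\eps=\kappa=\delta=0$.

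\emph{The harmonics of $b$.} For $z=re^{i\ph}$, the periodic solution of \eqref{e:signals} is $\varrho=r^2$, $Z=z^2$, $Y=(r^2-\eps^2)z^2$. Thus
\begin{equation}\label{e:XY}
X=X_0e^{2i\ph},\quad Y=Y_0e^{2i\ph},\qquad X_0=2h\eps^2r^2,\quad Y_0=(r^2-\eps^2)r^2 .
\end{equation}
For the moment, regard $X_0,Y_0$ as independent small complex numbers. The linear part of \eqref{e:generator} is hyperbolic and its right-hand side is a complex polynomial. By the implicit function theorem, its small periodic solution is therefore holomorphic in $(X_0,Y_0)$. By uniqueness, a time shift of this solution amounts to multiplying $X_0$ and $Y_0$ by a common phase. So the solution is a convergent power series in $X$ and $Y$ without constant term.

Time differentiation multiplies a homogeneous part of degree $j$ by $2ij$. Denoting these parts by $[\,\cdot\,]_j$, we obtain the recursion
\begin{align*}
(2ij+a)[\xi]_j&=2i\big[Y(Q(0)+\psi)\big]_j,\\
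(1+2ija)[\psi]_j&=[Q(\xi)]_j,\\
(1+2ija)[b]_j&=\big[X(f_0+\xi_1+b)\big]_j,\qquad j\geq1 .
\end{align*}
It shows that $[b]_j=X^jp_j(Y/X)$ with a polynomial $p_j$ of degree less than $j$, whose coefficients are continuous in $a\ge0$. For $a=0$ the first two lines are the Taylor recursion for \eqref{e:ode}. In that case $\xi=\xi^*(Y)$ and $b=Xf(Y)/(1-X)$, so that $p_N=T$. We fix $a>0$ so small that $p_N$ is within $\vartheta/5$ of $T$ in $C^1[0,1]$. We then fix $h>0$ so small that
\[
\tilde g(s):=(1+hs)^{2N+3}\,\re p_N\big(s+\tfrac12hs^2\big)
\]
is within $\vartheta/5$ of $\re p_N$ in $C^1[0,1]$. Altogether, $\|\tilde g-g\|_{C^1}\le4\vartheta/5$.

\emph{The branch.} Let $r=\eps(1+hs)$ with $s\in[0,1]$. By \eqref{e:XY}, $t:=Y_0/X_0=s+\frac12hs^2$, and
\[
b=\sum_{j\ge1}X_0^j\,p_j(t)\,e^{2ij\ph}.
\]
Hence $\beta=\kappa\re b$ is $\pi$-periodic with mean zero, and Lemma~\ref{l:filter} applies with
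\[
E_j=\kappa\,\frac{X_0^jp_j(t)}{4ij}+\calO(\kappa^2)\quad(j\ge1),\qquad\chi(0)=\chi_0r^2+\calO(\kappa).
\]
Choose $c$ such that $cC_N=-4iN$. Then \eqref{e:Ifilter} and Lemma~\ref{l:weak} give
\[
M=\frac{\delta\kappa\chi_0}{2\pi}\,r^3X_0^N\,\re\Big(p_N(t)-\frac{N}{N+1}X_0\,p_{N+1}(t)\Big)+\calO(\delta\kappa^2+\delta^2).
\]
For fixed $\eps$ the remainder is analytic in $(s,\kappa,\delta)$, so this estimate holds in $C^1[0,1]$. We have $r^3X_0^N=\eps^3(2h\eps^4)^N(1+hs)^{2N+3}$. With $\gamma_\eps=2\pi/\big(\delta\kappa\chi_0\eps^3(2h\eps^4)^N\big)$ it follows that
\[
\big\|\gamma_\eps M\big(\eps(1+h\,\cdot\,)\big)-\tilde g\big\|_{C^1}\le C\eps^4+C_\eps\big(\kappa+\delta/\kappa\big),\qquad \kappa,\delta>0,
\]
where $C$ does not depend on $\eps$. For each small $\eps$, take $\delta=\kappa^2$ and $\kappa\in(0,\eps)$ so small that the right-hand side is less than $\vartheta/5$. This defines $q_\eps$.
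\end{proof}

\section{An application: avoiding a subcritical bifurcation}\label{s:design}

In control problems one tries to choose the parameters so that a loss of stability is not subcritical. Consider families of systems \eqref{e:normal}, with stable $B$, whose coefficients $q(x)$ are polynomials in $x\in\R^k$ with rational coefficients. We ask whether a given family has a member that is not subcritical.

For $m=0$ and fixed $n,d$ this question is decidable. Indeed, by Theorem~\ref{t:finite} and its proof, subcriticality is a sign condition on finitely many fixed rational functions $L_1,\dots,L_K$ over $\mathbb Q$, and Tarski's algorithm applies. One switching hyperplane changes the answer.

\begin{theorem}\label{t:undecidable}
No algorithm decides whether a given family of this kind in $\calP(21,4,1)$, with switching hyperplane $\{w=0\}$, has a member that is not subcritical. The same holds for the existence of a member with a vertical branch.
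\end{theorem}

\begin{proof}
By Matiyasevich's nine unknowns theorem, see \cite{Jones}, no algorithm decides whether a polynomial $D$ in nine variables with integer coefficients has a zero in nonnegative integers. Given $D$, consider for $x\in\R^9$ the system
\begin{align*}
\dot z&=(\mu+i)z+z\Big(D(x_1^2,\dots,x_9^2)^2\,|z|^2+w_-\sum_{j=1}^9|\eta_j|^2\Big),\\
\dot\chi&=-\chi+w_-^2,\qquad \dot\eta_j=(-1+i\nu_j)\eta_j+w_+\chi,\qquad\nu_j=2x_j^2+3 .
\end{align*}
Here $\dot\ph=1$, and $-2\pi M(r)$ is the integral of the nonnegative bracket along the periodic orbit. So $M\le0$. If $M(r)=0$, then $z=re^{i\ph}$, the term with $D$ vanishes, and $\eta_j(\pi)=0$ for all $j$. As in the proof of Lemma~\ref{l:filter}, now with $\beta=0$, the value $\eta_j(\pi)$ is a nonzero multiple of
\[
\int_0^\pi e^{-i\nu_j\ph}\sin\ph\D\ph=\frac{1+e^{-i\pi\nu_j}}{1-\nu_j^2}.
\]
This vanishes if and only if $x_j^2$ is an integer. Conversely, if $(x_1^2,\dots,x_9^2)$ is an integer zero of $D$, then the bracket vanishes along the periodic response to each circle $z=re^{i\ph}$, and $M\equiv0$. Thus the branch is vertical in this case, and subcritical in all others.
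\end{proof}

\section{Discussion}

The explicit first Lyapunov coefficient of \cite{SZR} settles the generic Hopf bifurcation for piecewise smooth nonlinearities. We have shown how far a finite theory extends beyond the generic case. For transversal switching it exists up to dimension three. From dimension four on there is no bound on the number of bifurcating limit cycles, and in a fixed higher dimension second order modulus terms approximate every shape of branch. By Theorem~\ref{t:finite}, no polynomial model class of fixed dimension and degree shares this behavior.

Several questions remain open. The constant $K$ in Theorem~\ref{t:finite} comes from a Noetherian argument and is not explicit, and we have not treated nontransversal Hopf points in dimension three. We do not know whether the degree five in Theorem~\ref{t:four} can be lowered to two while keeping transversality. The dimensions $6$, $36$ and $21$ result from our constructions, and we make no claim that they are minimal.

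\appendix
\section{Appendix}
\subsection*{A dense family of entire functions}

The following lemma adapts an idea of Boshernitzan \cite{Bosh}: a finite-parameter family can interpolate arbitrary data by means of Kronecker's theorem. We need a version with entire functions and a quadratic differential equation.

\begin{lemma}\label{l:dense}
The functions $f_0+\re\xi_1^*$, where $f_0\in\R$ and $\xi^*$ is an entire solution of \eqref{e:ode} for some polynomial map $Q:\C^6\to\C^6$ of degree at most two, are dense in $C^1[0,1]$.
\end{lemma}

\begin{proof}
It suffices to approximate a smooth real function $g$. Fix $\Gamma>\max|g''|$, and let $J\in\N$ be large. Since $e$ is transcendental, the numbers $e^{j/J}$, $0\le j\le J$, are linearly independent over $\mathbb Q$. By Kronecker's theorem there is $\alpha\in\R$ with
\[
\big|\Gamma\cos(\alpha e^{j/J})-g''(j/J)\big|<1/J,\qquad 0\le j\le J .
\]
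For $\sigma>0$ let $W(t)=C_\sigma\exp(\sigma\cos2\pi Jt)$, normalized by $\int_0^1W=1$. Define an entire function $f$ by
\[
f''=U:=\Gamma\,W(t)\exp(i\alpha e^t),\qquad f(0)=g(0),\quad f'(0)=g'(0).
\]
On each interval $[j/J,(j+1)/J]$ the measure $W\D t$ has mass $1/J$, and as $\sigma\to\infty$ it concentrates in equal parts at the two endpoints. For large $\sigma$, the integral of $\re f''-g''$ over each such interval is therefore $\calO(J^{-2})$. Over any part of such an interval it is at most $2\Gamma/J$ in modulus. Hence $\|\re f-g\|_{C^1}=\calO(1/J)$, with a constant that depends only on $g$ and $\Gamma$.

The vector $\big(f,\,f',\,U,\,e^t,\,\cos2\pi Jt,\,\sin2\pi Jt\big)$ solves an autonomous system whose only nonlinear equation is
\[
U'=U\big(i\alpha e^t-2\pi J\sigma\sin2\pi Jt\big),
\]
and this equation is quadratic in the components. Subtracting the initial value gives \eqref{e:ode} with $f=f(0)+\xi_1^*$.
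\end{proof}

\end{document}
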